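\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newtheorem{Thmm}{Theorem}
\newtheorem{Propp}[Thmm]{Proposition}
\newtheorem{Corr}[Thmm]{Corollary}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{quest}{Question}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\textnormal{Sp}}
\newcommand{\supp}{\operatorname{supp}}

\title{Isometric group actions on Hilbert spaces:\\
Shalom's property is not a quasi-isometry invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\baselineskip=16pt

\maketitle

\begin{abstract}
We show that Shalom's Property $H_{FD}$, which is a quasi-isometry
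invariant of amenable groups, is not a quasi-isometry invariant of
finitely generated groups. By the same method, we embed every
countable amenable group into a finitely generated amenable group
with this property.

\medskip

\noindent {\sl Mathematics Subject Classification:} Primary 20F65;
Secondary 22D10, 20E22, 20J06.

\noindent {\sl Key words and Phrases:} Affine actions, reduced
cohomology, harmonic cocycles, quasi-isometries, wreath products.
\end{abstract}

\section{Introduction}

The reduced cohomology of unitary representations is one of the few
tools that turn the large-scale geometry of a group into algebraic
information. Following Shalom \cite{Sh04}, a finitely generated group
$G$ has \textit{Property $H_{FD}$} (resp.\ \textit{Property $H_T$}) if
every unitary representation $\pi$ with $\overline{H^1}(G,\pi)\neq 0$
has a nonzero finite-dimensional subrepresentation (resp.\ a nonzero
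invariant vector). An infinite amenable group with Property $H_{FD}$
virtually maps onto $\Z$, and this is the basis of Ozawa's proof of
Gromov's polynomial growth theorem \cite{Oz}. Shalom proved that
Property $H_{FD}$ is a quasi-isometry invariant of amenable groups.
This leads to the following problem: {\it Is Property $H_{FD}$ a
quasi-isometry invariant of all finitely generated groups?}

The problem is recorded as open by Erschler and Mitrofanov
\cite[\S2.2]{EM}. The classical counterexample for Kazhdan's Property
(T) does not settle it. In that example, a central extension
$\widetilde\Gamma$ of a Kazhdan group $\Gamma$ is Kazhdan and is
quasi-isometric to $\Gamma\times\Z$ (see \cite[\S3.6]{BHV}), and both
groups have Property $H_T$. Our main result, proved in
\S\ref{Sec:coh}, is a negative answer.

\begin{Thmm}\label{main}
There exist two bi-Lipschitz equivalent, finitely generated groups $G$
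and $G'$ such that
\begin{itemize}
\item $G$ has Property $H_T$, hence Property $H_{FD}$, and
\item $G'$ does not have Property $H_{FD}$.
\end{itemize}
One can take $G=\widetilde\Gamma\wr\Z$ and
$G'=(\Gamma\times\Z)\wr\Z$, where $\Gamma=\Sp_4(\Z)$ and
$\widetilde\Gamma$ is its inverse image in the universal covering of
$\Sp_4(\R)$.
\end{Thmm}

The geometric half of the proof combines the classical example above
with an observation of Dyubina \cite{Dy} on wreath products. For the
cohomological half, we start from the idea used by Cornulier, Tessera
and Valette \cite[\S3]{CTV} for nilpotent groups, which goes back to
Guichardet \cite{Gu2} and Shalom \cite{Sh00}. If $z$ is central, the
equality $b(gz)=b(zg)$ confines the cohomology to the vectors fixed by
$z$. Our groups have trivial centre, but each lamp group commutes with
all the others. Combined with harmonicity, the same equality becomes a
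Schr\"odinger equation on $\Z$ with a non-negative operator potential,
and a convexity argument gives the following.

\begin{Propp}\textnormal{(see Proposition \ref{Prop:loc})}\label{intro_loc}
Let $K$ be a finitely generated group, and let $b$ be a harmonic
cocycle on $K\wr\Z$, for a standard generating set. Then the
restriction of $b$ to one lamp group is harmonic, and its values are
fixed by all the other lamp groups.
\end{Propp}

In particular, $K\wr\Z$ has Property $H_T$ when $K$ is Kazhdan. For
finite lamp groups this is due to Shalom \cite{Sh04}. Brieussel and
Zheng \cite{BZ} extended his result to extensions of locally normally
finite groups by $\Z$, by a coupling argument which relies on finite
subgroups. They also proved that $K\wr\Z$ fails Property $H_{FD}$ when
$K$ is infinite and amenable.

Proposition \ref{intro_loc} has a second application, inside the class
of amenable groups.

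\begin{Thmm}\textnormal{(see Theorem \ref{Thm:emb})}\label{intro_emb}
Every countable amenable (resp.\ solvable) group embeds into a finitely
generated amenable (resp.\ solvable) group with Property $H_T$.
\end{Thmm}

The closest earlier result is again in \cite{BZ}: using a criterion of
Erschler and Ozawa \cite{EO}, countable \textit{locally finite} groups
are embedded there into amenable groups with Property $H_{FD}$.
Applying Theorem \ref{intro_emb} to a group of intermediate growth
\cite{Gr}, we obtain

\begin{Corr}
There exists a finitely generated amenable group with Property $H_T$
which is not elementary amenable.
\end{Corr}

Shalom also asked about a special case of the problem, namely whether
a group quasi-isometric to a \textit{Kazhdan} group has Property
$H_{FD}$. We do not settle this special case; see Question
\ref{q:kazhdan}.

\section{Quasi-isometry results}

The two results of this section are known, and we include their short
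proofs. Recall that a map $\varphi:K'\to K$ between finitely generated
groups is Lipschitz if and only if, for each $s$ in a finite generating
set of $K'$, the set $\{\varphi(x)^{-1}\varphi(xs):x\in K'\}$ is
finite.

Let $\Gamma=\Sp_4(\Z)$. The fundamental group of $\Sp_4(\R)$ is
infinite cyclic. So the inverse image $\widetilde\Gamma$ of $\Gamma$ in
the universal covering is a central extension of $\Gamma$ by a group
$\langle c\rangle\simeq\Z$. The universal covering of $\Sp_4(\R)$ has
Property (T), and Property (T) passes to lattices
\cite[\S1.7, \S3.5]{BHV}. Hence $\widetilde\Gamma$ is a finitely
generated Kazhdan group. The next statement is an instance of Gersten's
theorem on bounded extensions \cite{Ge}.

\begin{Prop}\label{Prop:gersten}
There is a bi-Lipschitz bijection
$\varphi:\Gamma\times\Z\to\widetilde\Gamma$ mapping the identity to the
identity.
\end{Prop}

\begin{proof}
Write an Iwasawa decomposition $\Sp_4(\R)=BU$, where $B$ is a closed,
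simply connected solvable subgroup, $U$ is compact, and the product map
$B\times U\to\Sp_4(\R)$ is a homeomorphism. The inclusion of $B$ lifts
to a continuous homomorphism $a\mapsto\tilde a$ into the universal
covering. Choose lifts $\tilde u$ of all $u\in U$ inside a fixed compact
set, with $\tilde 1=1$. For $\gamma=au\in\Gamma$, set
$\sigma(\gamma)=\tilde a\tilde u\in\widetilde\Gamma$.

Fix $s\in\Gamma$ and write $us=a'u'$. Then $a'$ stays in a compact set
as $u$ varies. Since $\gamma s=(aa')u'$, we have
$$\sigma(\gamma)^{-1}\sigma(\gamma s)=\tilde u^{-1}\tilde a'\tilde u'.$$
This element stays in a compact set and belongs to the discrete group
$\widetilde\Gamma$, so it takes finitely many values. In other words,
$\sigma(\gamma)\sigma(s)=\sigma(\gamma s)c^{e(\gamma,s)}$, where the
integer $e(\gamma,s)$ is bounded for fixed $s$.

Set $\varphi(\gamma,n)=\sigma(\gamma)c^n$. This is a bijection, and
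$$\varphi(\gamma,n)\,c=\varphi(\gamma,n+1),\qquad
\varphi(\gamma,n)\,\sigma(s)=\varphi(\gamma s,n+e(\gamma,s)).$$
Therefore $\varphi$ and $\varphi^{-1}$ are Lipschitz.
\end{proof}

We write $K\wr\Z=K^{(\Z)}\rtimes\langle t\rangle$, where
$(tft^{-1})(j)=f(j-1)$. For $k\in K$, let $k_j$ be the function equal
to $k$ at $j$ and to $1$ elsewhere. Let $K_j=\{k_j:k\in K\}$ be the
$j$-th \textit{lamp group}. Thus $k_j=t^jk_0t^{-j}$.

\begin{Lem}[Dyubina \cite{Dy}]\label{Lem:dyubina}
Let $\varphi:K'\to K$ be a bi-Lipschitz bijection between finitely
generated groups, with $\varphi(1)=1$. Then
$\Phi(ft^n)=(\varphi\circ f)t^n$ defines a bi-Lipschitz bijection
$K'\wr\Z\to K\wr\Z$.
\end{Lem}

\begin{proof}
Let $x=ft^n$. Clearly $\Phi(xt)=\Phi(x)t$. For $s\in K'$, right
multiplication by $s_0$ only replaces $f(n)$ by $f(n)s$. So
$\Phi(xs_0)=\Phi(x)k_0$, where $k=\varphi(f(n))^{-1}\varphi(f(n)s)$
takes finitely many values. Thus $\Phi$ is Lipschitz. Its inverse is
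obtained in the same way from $\varphi^{-1}$.
\end{proof}

\section{Cohomology of unitary representations of wreath
products}\label{Sec:coh}

Let $\pi$ be a unitary representation of a finitely generated group $G$
on a Hilbert space $\HH$. To $b\in Z^1(G,\pi)$ we associate the affine
action $\alpha(g)v=\pi(g)v+b(g)$. A finite generating list $S$ of $G$
makes $Z^1(G,\pi)$ a Hilbert space, with
$\|b\|_S^2=\sum_{s\in S}\|b(s)\|^2$.

\begin{Def}
The cocycle $b$ is \textit{$S$-harmonic} if
$\sum_{s\in S}(b(s)+b(s^{-1}))=0$.
\end{Def}

We recall some standard facts (see \cite{Gu1,EO}). For $v\in\HH$,
$$\sum_{s\in S}\langle b(s),\pi(s)v-v\rangle
=-\sum_{s\in S}\langle b(s)+b(s^{-1}),v\rangle.$$
So the harmonic cocycles form the orthogonal complement of the
coboundaries. This has the following consequences.
\begin{itemize}
\item The cocycle $b$ is $S$-harmonic if and only if $0$ minimizes the
function $v\mapsto\sum_{s\in S}\|\alpha(s)v-v\|^2$.
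\item For any choice of $S$, we have $\overline{H^1}(G,\pi)=0$ if and
only if every $S$-harmonic cocycle for $\pi$ is zero.
\item The projection of a harmonic cocycle to a subrepresentation is
harmonic. Hence $G$ has Property $H_T$ if and only if every harmonic
cocycle takes its values in the invariant vectors.
\end{itemize}

The following identity underlies \cite[Lemma 3.2 and Corollary
3.6]{CTV}, where one of the two elements is central.

\begin{Lem}\label{Lem:comm}
If $g,h\in G$ commute, then for every $v\in\HH$,
$$(1-\pi(g))(v-\alpha(h)v)=(1-\pi(h))(v-\alpha(g)v).$$
\end{Lem}

\begin{proof}
Both sides are equal to $v-\alpha(g)v-\alpha(h)v+\alpha(gh)v$.
\end{proof}

If $T$ is a finite generating list of $K$, the corresponding
\textit{standard} generating list of $K\wr\Z$ consists of $t$ and the
elements $s_0$, $s\in T$.

\begin{Prop}\label{Prop:loc}
Let $b$ be a cocycle on $W=K\wr\Z$ which is harmonic for the standard
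generating list. Then
\begin{enumerate}
\item[(1)] the restriction of $b$ to $K_0\simeq K$ is $T$-harmonic;
\item[(2)] the vector $b(t)$ is $\pi(W)$-invariant;
\item[(3)] every vector in $b(K_0)$ is fixed by $\pi(K_i)$ for all
$i\neq 0$.
\end{enumerate}
\end{Prop}

\begin{proof}
For $j\in\Z$, consider the linear and affine Laplacians of $K_j$:
$$\Delta_j=\sum_{s\in T}\big(2-\pi(s_j)-\pi(s_j^{-1})\big),\qquad
D_j(v)=\sum_{s\in T}\big(2v-\alpha(s_j)v-\alpha(s_j^{-1})v\big).$$
The operator $\Delta_j$ is non-negative, its norm does not depend on
$j$, and its kernel is the space of $K_j$-invariant vectors. We have
\begin{equation}\label{eq:basic}
D_j(v)-D_j(w)=\Delta_j(v-w),\qquad D_j(\alpha(t^j)v)=\pi(t^j)D_0(v).
\end{equation}
Distinct lamp groups commute. So, summing the identity of Lemma
\ref{Lem:comm} over pairs of generators and their inverses, we get
\begin{equation}\label{eq:swap}
\Delta_0D_j(v)=\Delta_jD_0(v)
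\end{equation}
for $j\neq 0$. For $j=0$, this holds trivially.

Set $x_j=b(t^j)$ and $y_j=D_0(x_j)$.

\medskip

\noindent {\bf Claim 1.} For all $j\in\Z$, we have
$y_{j+1}+y_{j-1}=(2+\Delta_j)y_j$.

Apply $\pi(t^j)$ to the equation defining harmonicity. Since
$\pi(t^j)b(t^{\pm1})=x_{j\pm1}-x_j$ and
$\pi(t^j)b(s_0)=\alpha(s_j)x_j-x_j$, we obtain
\begin{equation}\label{eq:harm}
x_{j+1}+x_{j-1}-2x_j=D_j(x_j).
\end{equation}
Now apply $\Delta_0$. By (\ref{eq:basic}) the left-hand side becomes
$y_{j+1}+y_{j-1}-2y_j$. By (\ref{eq:swap}) the right-hand side becomes
$\Delta_jy_j$.

\medskip

\noindent {\bf Claim 2.} We have $\|y_j\|=o(|j|)$ as $j\to\pm\infty$.

Let $Q$ be the orthogonal projection onto the $\pi(t)$-invariant
vectors, and let $u=Qb(t)$. By the mean ergodic theorem, $x_j/j\to u$
as $j\to\pm\infty$. Hence $y_j/j\to\Delta_0u$, and we must show that
$\Delta_0u=0$.

By (\ref{eq:basic}) and (\ref{eq:swap}), the sequence
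$\Delta_jy_j=\Delta_0\pi(t^j)y_0$ is bounded. Dividing by $j$, we see
that $\Delta_j\Delta_0u\to 0$. As $u$ is fixed by $\pi(t)$, we have
$\Delta_ju=\pi(t^j)\Delta_0u$, so that
$$\langle\Delta_0u,\pi(t^j)\Delta_0u\rangle
=\langle\Delta_j\Delta_0u,u\rangle\longrightarrow 0.$$
Averaging over $j$ gives $Q\Delta_0u=0$. Therefore
$\langle\Delta_0u,u\rangle=0$, and $\Delta_0u=0$.

\medskip

\noindent {\bf Claim 3.} For all $j\in\Z$, we have $y_j=0$.

By Claim 1 and the positivity of $\Delta_j$,
\begin{equation}\label{eq:convex}
\|y_{j+1}\|+\|y_{j-1}\|\ge\|(2+\Delta_j)y_j\|
\ge\big(4\|y_j\|^2+\|\Delta_jy_j\|^2\big)^{1/2}.
\end{equation}
Thus $j\mapsto\|y_j\|$ is convex on $\Z$. By Claim 2 it is constant.
Then (\ref{eq:convex}) forces $\Delta_0y_0=0$, that is, $y_0$ is
$K_0$-invariant. On the other hand,
$$y_0=-\sum_{s\in T}\big(b(s_0)+b(s_0^{-1})\big)
=\sum_{s\in T}\big(\pi(s_0^{-1})-1\big)b(s_0)$$
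is orthogonal to the $K_0$-invariant vectors. So $y_0=0$. As $\|y_j\|$
is constant, the claim follows.

\medskip

Assertion (1) is the equality $y_0=0$. By (\ref{eq:harm}) for $j=0$, we
have $b(t)+b(t^{-1})=0$, so $b(t)$ is fixed by $\pi(t)$. Moreover
$\Delta_0b(t)=y_1-y_0=0$, which proves (2). Finally,
$D_i(0)=\pi(t^i)y_{-i}=0$ by (\ref{eq:basic}). For $i\neq 0$ and
$k\in K$, Lemma \ref{Lem:comm} then gives
$\Delta_ib(k_0)=-(1-\pi(k_0))D_i(0)=0$, which proves (3).
\end{proof}

\begin{Cor}\label{Cor:T}
If $K$ is a Kazhdan group, then $K\wr\Z$ has Property $H_T$.
\end{Cor}

\begin{proof}
Let $b$ be harmonic for a standard generating list. Its restriction to
$K_0$ is harmonic by (1). It is also a coboundary, by the
Delorme--Guichardet theorem \cite[Theorem 2.12.4]{BHV}. So $b$ vanishes
on $K_0$. By (2), all values of $b$ are invariant vectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
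The groups $G=\widetilde\Gamma\wr\Z$ and $G'=(\Gamma\times\Z)\wr\Z$ are
bi-Lipschitz equivalent by Proposition \ref{Prop:gersten} and Lemma
\ref{Lem:dyubina}. The group $G$ has Property $H_T$ by Corollary
\ref{Cor:T}.

The group $G'$ maps onto $\Z\wr\Z$, which is Shalom's basic example of
a group without Property $H_{FD}$. Explicitly, let $G'$ act on
$\ell^2(\Z)$ as follows: $t$ acts by the shift, and $(\gamma,n)_j$ acts
by the translation by $n\delta_j$. The corresponding cocycle vanishes
at $t$ and is a nonzero homomorphism on the lamp group at $0$. So it is
nonzero and harmonic for a standard generating list, and the linear
part $\pi$ satisfies $\overline{H^1}(G',\pi)\neq 0$. Since the shift
has no eigenvector, $\pi$ has no nonzero finite-dimensional
subrepresentation.
\end{proof}

\begin{Rem}
The same proof applies to $\widetilde\Gamma^2\wr\Z$ and
$(\Gamma^2\times\Z^2)\wr\Z$. The second group maps onto $\Z^2\wr\Z$,
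which acts on $\ell^2_\R(\Z)$ with dense orbits
\cite[Proposition 2.1]{CTV}. So a group with Property $H_T$ can be
quasi-isometric to a group acting minimally by isometries on an
infinite-dimensional Hilbert space.
\end{Rem}

The groups of Theorem \ref{main} map onto $\Z$ and are not finitely
presented. They leave open the following two questions, the first of
which is Shalom's (\cite[p.~180]{Sh04}, see \cite[\S2.2]{EM}).

\begin{quest}\label{q:kazhdan}
Does every group quasi-isometric to a Kazhdan group have Property
$H_{FD}$?
\end{quest}

\begin{quest}
Is Property $H_{FD}$ a quasi-isometry invariant of finitely presented
groups?
\end{quest}

\section{Embedding results}

When $K$ is not Kazhdan, its harmonic cocycles extend to $K\wr\Z$. We
remove them by adding one generator, which applies the generators of
$K$ at a sparse infinite set of sites.

We first reduce to groups generated by involutions. The argument is a
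variation on the construction of B.~H.~Neumann and H.~Neumann
\cite{NN}, with P.~Hall's device of sparse supports (see also
\cite{OO}).

\begin{Lem}\label{Lem:inv}
Every countable amenable (resp.\ solvable) group $H$ embeds into an
amenable (resp.\ solvable) group generated by finitely many
involutions.
\end{Lem}

\begin{proof}
Let $H_1\subset H^{\Z}\rtimes\Z$ be generated by the shift and by the
functions which are constant on the non-negative integers and trivial
elsewhere. The commutators of these functions with the shift give a
copy of $H$, supported at one point, in $[H_1,H_1]$. Moreover
$H_1/H^{(\Z)}\simeq H\times\Z$.

Enumerate $H_1=\{g_1,g_2,\dots\}$. Define $x:\Z\to H_1$ by $x(2^i)=g_i$,
and $x=1$ elsewhere. Let $H_2\subset H_1^{\Z}\rtimes\Z$ be generated by
$x$ and the shift $y$. The supports of two distinct translates of $x$
meet in at most one point. So $H_2/(H_2\cap H_1^{(\Z)})$ is metabelian,
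and $[H_2,H_2]$ contains each commutator $[g_i,g_j]$, supported at $0$.
Thus $H$ embeds into $[H_2,H_2]$.

Let $\tau$ be the flip of $H_2\times H_2$. Let
$K\subset(H_2\times H_2)\rtimes\langle\tau\rangle$ be generated by the
involutions $(g,g^{-1})\tau$, for $g\in\{1,x,y,xy\}$. Then $K$ contains
$(x,x^{-1})$, $(y,y^{-1})$ and
$$(x,x^{-1})(y,y^{-1})(xy,(xy)^{-1})^{-1}=(1,x^{-1}y^{-1}xy).$$
Hence it contains $\{1\}\times[H_2,H_2]$. Each of the three steps
preserves amenability and solvability.
\end{proof}

From now on, $K$ is generated by involutions $a_1,\dots,a_m$, and
$L=K\times\langle z\rangle$, where $z$ has order $2$.

\begin{Def}
A \textit{pattern} is a function $f:\Z\to\{1,a_1,\dots,a_m\}$ supported
on the positive integers. It is \textit{finite} if its support is
finite. We denote by $G_f$ the subgroup of the unrestricted wreath
product $L^{\Z}\rtimes\langle t\rangle$ generated by the list
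$$S_f=\big(t,\ (a_1)_0,\dots,(a_m)_0,\ z_0f\big).$$
\end{Def}

The group $G_f$ contains $K^{(\Z)}$ as a normal subgroup. If $f$ is
finite, then $G_f=L\wr\Z$, and only the generating list depends on $f$.

Let $f$ be a pattern supported in $[1,R]$, where $R\ge 1$ is an
integer. For $M\ge 1$, let $f^{R,M}$ be the pattern obtained from $f$
by placing the sequence $a_1,\dots,a_m$, repeated $M$ times, at the
sites $2R,3R,\dots,(Mm+1)R$. The proof of the next lemma is a discrete
version of the Courant--Lebesgue argument for harmonic maps.

\begin{Lem}\label{Lem:small}
Fix $f$ and $R$ as above, and $\eps>0$. If $M$ is large enough, then
the list $S=S_{f^{R,M}}$ has the following property: every $S$-harmonic
cocycle $b$ on $L\wr\Z$ with $\|b\|_S\le 1$ satisfies
$\|b((a_i)_j)\|\le\eps$ for all $i$ and all $|j|\le R$.
\end{Lem}

\begin{proof}
Let $N=L^{(\Z)}$, and let $\HH_0$ be the space of $N$-invariant
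vectors. Let $V_j$ be the space of vectors fixed by $z_j$ and by all
$L_i$, $i\neq j$. Let $U_j$ be the orthogonal complement of $\HH_0$ in
$V_j$. Then $U_j$ is $N$-invariant and $\pi(t)U_j=U_{j+1}$. The
projection onto the $L_j$-invariant vectors maps $V_j$ into $\HH_0$, so
it vanishes on $U_j$. Hence the spaces $U_j$ are pairwise orthogonal.
Set $\HH_1=\bigoplus_jU_j$.

\medskip

\noindent {\bf Claim 1.} We can assume that $\HH=\HH_1$. Then
$b(L_j)\subset U_j$ and $b(z_j)=0$ for all $j$.

Let $b'$ be a cocycle with values in $(\HH_0\oplus\HH_1)^\bot$ which is
harmonic for a \textit{standard} generating list. We apply Proposition
\ref{Prop:loc} to $b'$, with the notation of its proof. Since $z$ is
central in $L$, Lemma \ref{Lem:comm} and (1) give
$\Delta_0b'(z_0)=-(1-\pi(z_0))D_0(0)=0$. Thus $b'(z_0)$ is
$L_0$-invariant, and $2b'(z_0)=b'(z_0^2)=0$. By Lemma \ref{Lem:comm}
again, $\pi(z_0)$ fixes $b'(L_0)$. Together with (2) and (3), this
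shows that $b'(t)$ and $b'(L_0)$ lie in $V_0\subset\HH_0\oplus\HH_1$.
So $b'=0$.

Thus $(\HH_0\oplus\HH_1)^\bot$ has no reduced cohomology, and $b$ takes
its values in $\HH_0\oplus\HH_1$. As $L$ is generated by involutions,
it has no nonzero homomorphism to a Hilbert space. So the components of
$b|_{L_j}$ in $\HH_0$ and in $U_i$, $i\neq j$, vanish. Likewise
$b(z_j)=0$. Projecting $b$ to $\HH_1$ does not change its values on
$N$, which proves the claim.

\medskip

Let $P$ be the orthogonal projection onto $U_0$. Let $L$ act on $U_0$ by
$\beta(l)v=\pi(l_0)v+b(l_0)$. By Claim 1, $\beta(z)$ is the identity,
and $P\alpha(g)=\beta(g(0))P$ for $g\in N$. For a sequence
$\xi=(\xi_r)_{r\in\Z}$ in $U_0$, set
$$e_\xi(r)=\|\xi_{r+1}-\xi_r\|^2
+\sum_{g\in S\smallsetminus\{t\}}\|\beta(g(r))\xi_r-\xi_r\|^2,\qquad
E(\xi)=\sum_{r\in\Z}e_\xi(r).$$

\noindent {\bf Claim 2.} The sequence $\xi_r=Pb(t^{-r})$ satisfies
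$E(\xi)\le 1$, and changing finitely many of its terms cannot decrease
$E$.

For $v\in\HH_1$, set $\xi^v_r=P\alpha(t^{-r})v=\xi_r+P\pi(t^{-r})v$.
Every $w\in\HH_1$ satisfies $\|w\|^2=\sum_r\|P\pi(t^{-r})w\|^2$. Since
$(t^{-r}gt^r)(0)=g(r)$ for $g\in N$, we get
\begin{equation}\label{eq:energy}
\begin{split}
\|\alpha(t)v-v\|^2&=\sum_r\|\xi^v_{r+1}-\xi^v_r\|^2,\\
\|\alpha(g)v-v\|^2&=\sum_r\|\beta(g(r))\xi^v_r-\xi^v_r\|^2.
\end{split}
\end{equation}
So $E(\xi^v)=\sum_{s\in S}\|\alpha(s)v-v\|^2$, which is minimal at
$v=0$. Every finite modification of $\xi$ has the form $\xi^v$, and the
claim follows.

\medskip

For $n\ge 0$, set $r_n=(2+nm)R$ and
$E_n=\sum_{r_n\le r<r_{n+1}}e_\xi(r)$. Set also
$E_-=\sum_{r<2R}e_\xi(r)$.

\medskip

\noindent {\bf Claim 3.} For $0\le n<M$, we have
$E_-\le 9mR\,(m+R+nm)\,E_n$.

Let $v=\xi_{r_n}$. Each $a_i$ is the value of the pattern at some site
$r\in[r_n,r_{n+1})$. By the Cauchy--Schwarz inequality,
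$$\|\beta(a_i)v-v\|\le\|\beta(a_i)\xi_r-\xi_r\|+2\|\xi_r-v\|
\le 3\sqrt{mRE_n}.$$
For $J\ge 1$, define a sequence $\xi'$ as follows. It agrees with $\xi$
for $r\le -J$ and for $r\ge r_n$. It is equal to $v$ on $[0,r_n]$, and
it is affine on $[-J,0]$.

The generators other than $t$ are trivial at the negative sites. So
$$\sum_{r<0}e_{\xi'}(r)=\frac{\|v-\xi_{-J}\|^2}{J}
+\sum_{r<-J}e_\xi(r).$$
This tends to $0$ as $J\to\infty$, because $E(\xi)<\infty$ implies
$\|\xi_{-J}\|=o(\sqrt J)$. On $[0,r_n)$, at most $m+R+nm$ terms
contribute to $E(\xi')$, and each has the form $\|\beta(a_i)v-v\|^2$.
For $r\ge r_n$, we have $e_{\xi'}(r)=e_\xi(r)$. Using Claim 2 and
letting $J\to\infty$, we obtain
$$\sum_{r<r_n}e_\xi(r)\le 9mR\,(m+R+nm)\,E_n,$$
which proves the claim.

\medskip

As $\sum_nE_n\le 1$, Claim 3 yields
$$E_-\le 9mR\,\Big(\sum_{n=0}^{M-1}\frac{1}{m+R+nm}\Big)^{-1}.$$
This bound does not depend on $b$, and it tends to $0$ as $M\to\infty$.
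Finally, for $|j|\le R$, formula (\ref{eq:energy}) gives
$$\|b((a_i)_j)\|=\|\beta(a_i)\xi_j-\xi_j\|
\le\|\beta(a_i)\xi_0-\xi_0\|+2\|\xi_j-\xi_0\|\le 3\sqrt{RE_-},$$
which ends the proof.
\end{proof}

An estimate of this kind only depends on finitely many relations. This
is the compactness argument by which Shalom showed that Property (T) is
implied by finitely many relations \cite[\S6]{Sh00}.

\begin{Lem}\label{Lem:compact}
Let $F$ be the free group on a finite list $S$, let $G$ be a quotient
of $F$, let $\Omega\subset F$ be finite, and let $\eps>0$. Suppose that
every $S$-harmonic cocycle on $G$ of norm at most $1$ is bounded by
$\eps$ on $\Omega$. Then there exists $\rho$ such that the same holds,
with the bound $2\eps$, for every quotient of $F$ which satisfies all
relations of $G$ of length at most $\rho$.
\end{Lem}

\begin{proof}
Otherwise, for each integer $\rho$ we find a counterexample
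$(\pi_\rho,b_\rho)$, which we view as a representation and a cocycle of
$F$. For $w\in F$, the norm $\|b_\rho(w)\|$ is at most the length of
$w$. So we can form the ultraproduct $(\pi,b)$ along a non-principal
ultrafilter. Every relation of $G$ acts trivially for $\rho$ large, so
$\pi$ and $b$ factor through $G$. The cocycle $b$ is $S$-harmonic, has
norm at most $1$, and satisfies $\max_{w\in\Omega}\|b(w)\|\ge 2\eps$.
This is a contradiction.
\end{proof}

Through the lists $S_f$, we view all the groups $G_f$ as quotients of
one free group.

\begin{Lem}\label{Lem:rel}
Let $f$ be a finite pattern. Let $f'$ be a pattern which agrees with
$f$ on $\supp f$. Suppose that each point of
$\supp f'\smallsetminus\supp f$ is at distance more than $2\rho$ from
every other point of $\{0\}\cup\supp f'$. Then every relation of $G_f$
of length at most $\rho$ holds in $G_{f'}$.
\end{Lem}

\begin{proof}
Such a relation $w$ has exponent sum $0$ in $t$. So it is a product of
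conjugates $t^jg^{\pm1}t^{-j}$, where $|j|\le\rho$ and $g$ is a
generator other than $t$. Its value at a site $r$ only depends on the
restrictions of these generators to $I=[r-\rho,r+\rho]$.

If $I$ contains no point of $\supp f'\smallsetminus\supp f$, this value
is the same in $G_{f'}$ as in $G_f$, hence trivial. Otherwise, $I$
contains one such point $x$, and no other point of
$\{0\}\cup\supp f'$. The value is then $f'(x)^d$, where $d$ is the
number of factors for which $g$ is the last generator and $j=r-x$. In
$G_f$, the $\langle z\rangle$-coordinate of $w$ at the site $r-x$ is
$z^d$. So $d$ is even, and $f'(x)^d=1$.
\end{proof}

By Lemma \ref{Lem:inv}, Theorem \ref{intro_emb} follows from the next
result.

\begin{Thm}\label{Thm:emb}
Let $K$ be a group generated by finitely many involutions. Then there
exist a finitely generated group $G$ with Property $H_T$ and an exact
sequence
$$1\to K^{(\Z)}\to G\to(\Z/2\Z)\wr\Z\to 1.$$
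\end{Thm}

\begin{proof}
We define finite patterns $f_n$ and integers $R_n,\rho_n$ by induction,
starting with $f_0=1$ and $R_0=\rho_0=0$. For $n\ge 1$, choose
$R_n>\max(R_{n-1},2\rho_{n-1})$ such that
$\supp f_{n-1}\subset[1,R_n]$. Let $f_n=f_{n-1}^{R_n,M}$, where $M$ is
given by Lemma \ref{Lem:small} for $\eps=1/n$. Let $\rho_n$ be given by
Lemma \ref{Lem:compact} for the group $G_{f_n}$, the same $\eps$, and
the words $t^j(a_i)_0t^{-j}$ with $1\le i\le m$ and $|j|\le R_n$.

Let $f$ be the pointwise limit of the $f_n$, and set $G=G_f$. The gaps
in $\supp f$ tend to infinity, so the supports of two distinct
translates of $f$ have finite intersection. Hence the involutions
$t^j(z_0f)t^{-j}$ commute modulo $K^{(\Z)}$, and $G/K^{(\Z)}$ is a
quotient of $(\Z/2\Z)\wr\Z$. Looking at the
$\langle z\rangle$-coordinates, we see that this quotient map is an
isomorphism.

Let $b$ be an $S_f$-harmonic cocycle on $G$ of norm at most $1$. Each
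point of $\supp f\smallsetminus\supp f_n$ is at distance at least
$R_{n+1}>2\rho_n$ from the other points of $\{0\}\cup\supp f$. By Lemma
\ref{Lem:rel}, $G$ satisfies the relations of $G_{f_n}$ of length at
most $\rho_n$. Thus $\|b((a_i)_j)\|\le 2/n$ whenever $|j|\le R_n$.
Letting $n\to\infty$, we see that $b$ vanishes on $K^{(\Z)}$.

As $K^{(\Z)}$ is normal, $b$ takes its values in the
$K^{(\Z)}$-invariant vectors, and it defines a harmonic cocycle on
$(\Z/2\Z)\wr\Z$. This group has Property $H_T$ by Corollary
\ref{Cor:T}. So the values of $b$ are $G$-invariant, and $G$ has
Property $H_T$.
\end{proof}

\begin{thebibliography}{BHV}

\bibitem[BHV]{BHV} Bachir {\sc Bekka}, Pierre {\sc de la Harpe}, Alain
{\sc Valette}. \newblock {\em Kazhdan's Property (T)}. \newblock
Cambridge University Press, 2008.

\bibitem[BZ]{BZ} J\'er\'emie {\sc Brieussel}, Tianyi {\sc Zheng}.
\newblock {\em Shalom's property $H_{\mathrm{FD}}$ and extensions by
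$\Z$ of locally finite groups}. \newblock Israel J. Math. {\bf 230},
45--70, 2019.

\bibitem[CTV]{CTV} Yves {\sc de Cornulier}, Romain {\sc Tessera}, Alain
{\sc Valette}. \newblock {\em Isometric group actions on Hilbert
spaces: structure of orbits}. \newblock Canad. J. Math. {\bf 60},
1001--1009, 2008.

\bibitem[Dy]{Dy} Anna {\sc Dyubina}. \newblock {\em Instability of the
virtual solvability and the property of being virtually torsion-free
for quasi-isometric groups}. \newblock Internat. Math. Res. Notices
2000, no.~21, 1097--1101.

\bibitem[EM]{EM} Anna {\sc Erschler}, Ivan {\sc Mitrofanov}. \newblock
{\em Finite dimensional amenable groups}. \newblock Preprint,
arXiv:2508.20296, 2025.

\bibitem[EO]{EO} Anna {\sc Erschler}, Narutaka {\sc Ozawa}. \newblock
{\em Finite-dimensional representations constructed from random walks}.
\newblock Comment. Math. Helv. {\bf 93}, 555--586, 2018.

\bibitem[Ge]{Ge} Stephen M. {\sc Gersten}. \newblock {\em Bounded
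cocycles and combings of groups}. \newblock Internat. J. Algebra
Comput. {\bf 2}, 307--326, 1992.

\bibitem[Gr]{Gr} Rostislav I. {\sc Grigorchuk}. \newblock {\em Degrees
of growth of finitely generated groups and the theory of invariant
means}. \newblock Izv. Akad. Nauk SSSR Ser. Mat. {\bf 48}, 939--985,
1984.

\bibitem[Gu1]{Gu1} Alain {\sc Guichardet}. \newblock {\em Sur la
cohomologie des groupes topologiques II}. \newblock Bull. Sci. Math.
{\bf 96}, 305--332, 1972.

\bibitem[Gu2]{Gu2} Alain {\sc Guichardet}. \newblock {\em Cohomologie
des groupes topologiques et des alg\`ebres de Lie}. \newblock Paris,
C\'edic-Nathan, 1980.

\bibitem[NN]{NN} Bernhard H. {\sc Neumann}, Hanna {\sc Neumann}.
\newblock {\em Embedding theorems for groups}. \newblock J. London
Math. Soc. {\bf 34}, 465--479, 1959.

\bibitem[OO]{OO} Alexander {\sc Olshanskii}, Denis {\sc Osin}.
\newblock {\em A quasi-isometric embedding theorem for groups}.
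\newblock Duke Math. J. {\bf 162}, 1621--1648, 2013.

\bibitem[Oz]{Oz} Narutaka {\sc Ozawa}. \newblock {\em A functional
analysis proof of Gromov's polynomial growth theorem}. \newblock Ann.
Sci. \'Ec. Norm. Sup\'er. (4) {\bf 51}, 549--556, 2018.

\bibitem[Sh1]{Sh00} Yehuda {\sc Shalom}. \newblock {\em Rigidity of
commensurators and irreducible lattices}. \newblock Invent. Math.
{\bf 141}, 1--54, 2000.

\bibitem[Sh2]{Sh04} Yehuda {\sc Shalom}. \newblock {\em Harmonic
analysis, cohomology, and the large-scale geometry of amenable groups}.
\newblock Acta Math. {\bf 192}, 119--185, 2004.

\end{thebibliography}
\end{document}
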